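\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Opt}{\mathbb{O}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The number of optimal paths]{A short proof of the exponential growth of the number of optimal paths in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakajima proved that, in first-passage percolation on $\Z^d$ with a useful distribution that has an atom, the number of optimal paths grows exponentially with the distance. We give a short proof of this theorem. It uses a form of the van den Berg--Kesten resampling argument in which the shortcut is placed where the best path would run if every edge of a ball were as fast as possible. A shortcut with a single prepared turn then suffices, and bounded and unbounded distributions are treated together.
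\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge2$. In first-passage percolation on $\Z^d$, the nearest-neighbor edges $e$ carry independent non-negative weights $\tau_e$ with a common distribution function $F$. In this note a \emph{path} is always finite and self-avoiding, and is identified with its set of edges. The passage time of a path $\Gamma$ and the first passage time between two vertices are
\[
t(\Gamma)=\sum_{e\in\Gamma}\tau_e,\qquad t(v,w)=\inf_{\Gamma:v\to w}t(\Gamma).
\]
The paths attaining the infimum are called \emph{optimal}, and they form the set $\Opt(v,w)$.

\begin{Def}[\cite{BK,Nak}]
Let $m$ be the minimum of the support of $F$. We call $F$ \emph{useful} if $\E\tau_e<\infty$ and
\[
F(m)<p_c(d)\ \text{ in the case $m=0$},\qquad F(m)<\vec p_c(d)\ \text{ in the case $m>0$}.
\]
Here $p_c(d)$ and $\vec p_c(d)$ are the thresholds of ordinary and oriented bond percolation on $\Z^d$.
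\end{Def}

Two different paths have the same passage time with positive probability only if $F$ has an atom. The theorem below says that a single atom already produces exponentially many optimal paths.

\subsection{The number of optimal paths}
\begin{thm}[Nakajima \cite{Nak}]\label{thm:main}
Let $d\ge2$, let $F$ be useful, and assume that $\P(\tau_e=\alpha)>0$ for some $\alpha\in[0,\infty)$. There is a constant $c>0$ such that, for every $x\in\Z^d\setminus\{0\}$,
\[
\liminf_{N\to\infty}N^{-1}\log\sharp\Opt(0,Nx)>c|x|_1\qquad\text{a.s.}
\]
\end{thm}

\begin{remark}
Theorem~1 of \cite{Nak} is the case $x=(1,0,\dots,0)$, and it is remarked there that the direction plays no role. What is new here is the proof. Its only outside inputs are Kingman's theorem and exponential decay in subcritical percolation, both stated in Section~\ref{sec:notation}.
\end{remark}

\subsection{Historical background and related works}
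The model goes back to Hammersley and Welsh \cite{HW}, and \cite{ADH} is a general reference.

\subsubsection{Number of optimal paths}
Duminil-Copin, Kesten, Nazarov, Peres and Sidoravicius \cite{DKNPS} proved the analogue of Theorem~\ref{thm:main} for directed last-passage percolation with finitely many weight values, using a multi-valued map principle. Both \cite{DKNPS} and \cite{Nak} obtain many paths by flipping the corners of one path.

A second proof of Theorem~\ref{thm:main} comes from the pattern theorem of Jacquet \cite{J1}: outside an event of exponentially small probability, every optimal path crosses a given valid local pattern a linear number of times. One applies it to a unit square with four weights equal to $\alpha$. The moment assumption of the pattern theorem is removed in \cite{J2}. These results are stronger than Theorem~\ref{thm:main}, and we do not recover them.

\subsubsection{Resampling arguments}
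The proofs in \cite{Nak,J1} descend from the argument of van den Berg and Kesten \cite{BK}. One takes a box crossed by an optimal path and resamples it so as to create a fast shortcut for that path. When $F$ has bounded support, the rest of the box cannot be made prohibitively slow, so the new optimal path may join and leave the shortcut at unforeseen places. In \cite{Nak} this is handled by a shortcut with many turns, subject to seven geometric conditions, together with a lemma on detours. In \cite{J1} it is handled by two successive modifications. Both papers treat unbounded distributions by a separate argument.

We choose the shortcut differently. Set all the weights in a ball equal to $m$, take the best path in this relaxed environment, and build the shortcut between its entry and exit points. No path can beat the relaxed optimum, while the shortcut attains it up to an additive constant that does not depend on the radius. An optimal path can therefore afford only a bounded number of edges of the ball off the shortcut. A pigeonhole argument then shows that it passes from one half of the shortcut to the other inside the ball.

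A second simplification is to penalize a path for having \emph{any} local competitor that is neither slower nor longer. This removes the need to find the exact route of the new optimal path.

We have not seen these two devices in the literature. The rest of the scheme is borrowed. Penalizing the passage time and then applying Kingman's theorem is the idea of \cite{Nak}. Black boxes, the Peierls argument and fast shortcuts come from \cite{BK}, and the first estimate in the proof of Lemma~\ref{lem:black} is a weak form of \cite[Lemma~5.5]{BK}. Bypassing slow edges along disjoint paths is a device of Cox and Durrett \cite{CD}.

\subsection{Notation and terminology}\label{sec:notation}
\begin{itemize}
\item We write $|v|$ for the $\ell^1$-norm $|v|_1$, and $B(z,r)=\{v\in\Z^d:|v-z|\le r\}$. An edge or a path is \emph{in} a ball if all its vertices are.
\item $\sharp\Gamma$ is the number of edges of $\Gamma$, and $\Gamma[u,v]$ is its subpath from $u$ to $v$.
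\item A \emph{walk} may repeat vertices. Erasing its loops gives a path with the same endpoints that uses only edges of the walk.
\item We discard the null event that some $\tau_e$ is smaller than $m$.
\end{itemize}
We use the following two classical results.
\begin{itemize}
\item[(K)] (Kingman \cite{Kin}.) Let $(X_{i,j})_{0\le i<j}$ be non-negative and integrable, with $X_{i,k}\le X_{i,j}+X_{j,k}$ and $X_{i+1,j+1}=X_{i,j}\circ\theta$ for an ergodic measure-preserving map $\theta$. Then $X_{0,N}/N$ converges to a constant, a.s.\ and in $L^1$.
\item[(D)] (Menshikov \cite{Men}, Aizenman--Barsky \cite{AB}; see also \cite{DT}.) In bond percolation with $p<p_c(d)$, the probability that an open path from $0$ reaches distance $r$ decays exponentially in $r$. The same holds for open oriented paths if $p<\vec p_c(d)$.
\end{itemize}

For useful $F$ and small $\eta>0$, the edges with $\tau_e\le\eta$ do not percolate. By K\"onig's lemma it follows that, a.s., for every $s$ only finitely many paths from $0$ have passage time at most $s$. Each functional of paths considered below is bounded from below by $t(\cdot)$ minus a finite random constant. Hence all our infima over paths from $0$ are a.s.\ attained.

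\section{Proof of Theorem~\ref{thm:main}}
Let $n$ be a large integer, to be fixed in terms of $d$ and $F$, and put
\[
\beta=1/\sharp B(0,2n+1).
\]

\begin{Def}
A path $\Gamma$ is \emph{flexible at} $z\in\Z^d$ if there are two distinct paths $\sigma,\sigma'$ in $B(z,n)$, with the same endpoints, such that
\[
\sigma\subset\Gamma,\qquad \sharp\sigma'\le\sharp\sigma,\qquad t(\sigma')\le t(\sigma).
\]
Let $k(\Gamma)$ be the number of such $z$. The \emph{penalized passage times} are
\[
t^+(\Gamma)=t(\Gamma)+\beta k(\Gamma),\qquad t^+(v,w)=\inf_{\Gamma:v\to w}t^+(\Gamma).
\]
\end{Def}

\begin{lem}\label{lem:key}
For a suitable $n$ there is $c_0>0$ such that
\[
\E[t^+(0,y)-t(0,y)]\ge c_0|y|\qquad\text{whenever $|y|$ is large enough.}
\]
\end{lem}

Let us first see why this lemma implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be an element of $\Opt(0,y)$ with the fewest edges. Among the vertices $z$ at which $\Gamma$ is flexible, we can greedily select at least $\beta k(\Gamma)$ whose balls $B(z,n)$ are pairwise disjoint. In each selected ball, either keep $\sigma$ or replace it by $\sigma'$. Every choice gives a walk that is neither slower nor longer than $\Gamma$. This walk is self-avoiding, since otherwise erasing its loops would give an optimal path with fewer edges than $\Gamma$. So it belongs to $\Opt(0,y)$, and its subpaths between the endpoints of the $\sigma$'s reveal the choices made. Therefore
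\begin{equation}\label{eq:count}
\log_2\sharp\Opt(0,y)\ge\beta k(\Gamma)\ge t^+(0,y)-t(0,y).
\end{equation}

Given paths $\Gamma_1:u\to v$ and $\Gamma_2:v\to w$, follow $\Gamma_1$ up to its first vertex $v'$ on $\Gamma_2$, and then follow $\Gamma_2$ to $w$. If the resulting path is flexible at $z$, then $\Gamma_1$ or $\Gamma_2$ is flexible at $z$, or else $v'\in B(z,n)$. Hence
\[
t^+(u,w)\le t^+(u,v)+t^+(v,w)+1 .
\]
Also $t^+(\gamma)\le t(\gamma)+\sharp\gamma+1$ for every path $\gamma$, so $t^+(u,v)$ is integrable. Thus (K) applies to $t^+(ix,jx)+1$ and to $t(ix,jx)$, with $\theta$ the shift by $x$. It shows that $N^{-1}(t^+(0,Nx)-t(0,Nx))$ converges a.s.\ and in $L^1$ to a constant. By Lemma~\ref{lem:key} this constant is at least $c_0|x|$. Now \eqref{eq:count} gives the theorem for any $c<c_0\log2$.
\end{proof}

We turn to Lemma~\ref{lem:key}, starting with the typical behavior of the weights in a ball.

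\begin{Def}
A vertex $z$ is \emph{black} if the following two conditions hold.
\begin{enumerate}
\item Every path $\sigma$ in $B(z,n)$ whose endpoints $u,v$ satisfy $|u-v|\ge n/2$ has $t(\sigma)\ge m|u-v|+n^{4/5}$.
\item The endpoints of each edge in $B(z,n)$ are joined by a path with at most three edges and passage time at most $n^{3/4}$.
\end{enumerate}
\end{Def}
The paths in (2) are in $B(z,n+1)$, so blackness depends only on the weights in that ball.

\begin{lem}\label{lem:black}
Let $n$ be a sufficiently large multiple of $2d$, and let $|y|\ge n$. With probability at least $1/2$, every path from $0$ to $y$ passes within distance $n/2$ of at least $\lfloor|y|/n\rfloor$ black vertices.
\end{lem}

\begin{proof}
We first show that $q_n=\P(0\text{ is not black})$ tends to $0$. Choose $\eta>0$ with $F(\eta)<p_c(d)$ if $m=0$, and with $\eta\le m$ and $F(m+\eta)<\vec p_c(d)$ if $m>0$. Call $e$ open if $\tau_e\le m+\eta$. Suppose that $\sigma:u\to v$ violates (1). Then
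\[
\sum_{e\in\sigma}(\tau_e-m\Delta_e)=t(\sigma)-m|u-v|<n^{4/5},
\]
where $\Delta_e=\pm1$ is the decrease of the distance to $v$ at the step $e$. All terms are non-negative. A term is at least $\eta$ if $e$ is not open, or if $m>0$ and $\Delta_e=-1$. So there are fewer than $n^{4/5}/\eta$ steps of these two kinds. Delete them. For large $n$, one of the remaining pieces of $\sigma$ has endpoints at distance at least $\eta n^{1/5}/3$. This piece is open. If $m>0$, all its steps approach $v$, so it is oriented up to reflections of the coordinates. By (D) and a union bound over starting points and reflections, (1) fails with probability tending to $0$.

The endpoints of an edge are joined by $2d-1$ edge-disjoint paths with at most three edges. By Markov's inequality and independence, (2) fails with probability at most
\[
d\,\sharp B(0,n)\,\bigl(3n^{-3/4}\,\E\tau_e\bigr)^{2d-1}=O\bigl(n^{(3-2d)/4}\bigr).
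\]
Thus $q_n\to0$.

Now put $\ell=n/(2d)$ and $j=\lfloor|y|/n\rfloor$, and tile $\Z^d$ by the cubes $z+[0,\ell)^d$, $z\in\ell\Z^d$. Each cube is within distance $n/2$ of its corner $z$. Among the cubes visited by a path from $0$ to $y$ there is a chain of $2j$ distinct cubes, starting with the cube of the origin, in which consecutive cubes share a face. There are at most $(2d)^{2j}$ such chains, and at most $2^{2j}$ ways to select $j$ cubes from one of them. Any $j$ corners include at least $j/J$ whose balls $B(z,n+1)$ are pairwise disjoint, where $J$ depends only on $d$. So the probability that some chain has $j$ non-black corners is at most $(4d)^{2j}q_n^{j/J}$, which is at most $1/2$ for large $n$.
\end{proof}

Choose $h$ such that
\[
h>m,\qquad h\ge\alpha,\qquad \P(h\le\tau_e\le h+1)>0 .
\]
If $\alpha>m$ we can take $h=\alpha$, and if $\alpha=m$ such an $h$ exists because $F(m)<1$. Put
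\[
A=4h+5,\qquad K=2+\lceil A/(h-m)\rceil .
\]
These constants do not depend on $n$. We now fix $n$ so that Lemma~\ref{lem:black} holds and
\begin{equation}\label{eq:n}
n^{4/5}>3Kn^{3/4}+A+1 .
\end{equation}

Fix $y$, and consider a vertex $z$ such that the ball $B=B(z,n)$ contains neither $0$ nor $y$. Let $\partial B=\{v:|v-z|=n\}$, and write $\Gamma\cap B$ for the set of edges of $\Gamma$ in $B$.

\begin{Def}
Let $k^\circ(\Gamma)$ be the number of $z'\notin B(z,2n+1)$ at which $\Gamma$ is flexible. The \emph{relaxed passage times} are
\[
t^\circ(\Gamma)=\sum_{e\in\Gamma\setminus(\Gamma\cap B)}\tau_e+m\,\sharp(\Gamma\cap B)+\beta k^\circ(\Gamma),
\qquad t^\circ(0,y)=\inf_{\Gamma:0\to y}t^\circ(\Gamma).
\]
The vertex $z$ is \emph{attractive} if every path $\Gamma:0\to y$ with $t^\circ(\Gamma)\le t^\circ(0,y)+A$ has more than $3K$ edges in $B$.
\end{Def}

The balls $B(z',n)$ that enter the definition of $k^\circ$ are disjoint from $B(z,n+1)$. Hence neither $t^\circ$ nor the attractiveness of $z$ depends on the weights in $B$. For the same reason, and by the choice of $\beta$, if every edge of a path $\Gamma'$ belongs to $\Gamma$ or is in $B(z,n+1)$, then
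\begin{equation}\label{eq:local}
k^\circ(\Gamma')\le k^\circ(\Gamma)\qquad\text{and}\qquad \beta k(\Gamma')\le\beta k^\circ(\Gamma)+1 .
\end{equation}

We need one elementary construction. Given $a,b\in\partial B$, go from $a$ to $b$ by moving each coordinate monotonically. Call a move inward or outward according as it decreases or increases the distance to $z$. In each coordinate the inward moves precede the outward ones. So we may make all the inward moves first and then all the outward moves, with the coordinates in any order within each group. This gives a path $\pi=(\pi_0,\dots,\pi_{2r})$ in $B$, where $2r=|a-b|$, with
\begin{equation}\label{eq:chord}
|\pi_i-a|=i,\qquad |\pi_i-z|=n-\min\{i,2r-i\}.
\end{equation}
We call $\pi$ a \emph{chord}. If $a-b$ has at least two non-zero coordinates, we can make the last inward move and the first outward move in different coordinates. The chord then turns at its midpoint $\pi_r$.

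Let $\Gamma:0\to y$ be a path that meets $B$, and let $a,b\in\partial B$ be its first and last vertices in $B$. Write $\overline\Gamma$ for the path obtained by replacing $\Gamma[a,b]$ with a chord. It has exactly $|a-b|$ edges in $B$. Since all weights are at least $m$, \eqref{eq:local} gives
\begin{equation}\label{eq:straight}
t^\circ(\overline\Gamma)\le t(\Gamma[0,a])+m|a-b|+t(\Gamma[b,y])+\beta k^\circ(\Gamma)\le t^\circ(\Gamma).
\end{equation}

\begin{lem}\label{lem:attr}
If $z$ is black and a $t^+$-optimal path from $0$ to $y$ passes within distance $n/2$ of $z$, then $z$ is attractive.
\end{lem}

\begin{proof}
Let $\Gamma$ be this path. Then $\Gamma[a,b]$ has a subpath in $B$ from $B(z,n/2)$ to $\partial B$. Apply (1) to this subpath, and the bound $\tau_e\ge m$ to the other edges. By the triangle inequality, $t(\Gamma[a,b])\ge m|a-b|+n^{4/5}$. So the first inequality in \eqref{eq:straight} gives
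\[
t^\circ(0,y)\le t^+(0,y)-n^{4/5}.
\]
Now let $\Gamma':0\to y$ have at most $3K$ edges in $B$. Replace each of them by the path provided by (2), and erase loops. By \eqref{eq:local},
\[
t^+(0,y)\le t^\circ(\Gamma')+3Kn^{3/4}+1 .
\]
These two inequalities and \eqref{eq:n} yield $t^\circ(\Gamma')>t^\circ(0,y)+A$.
\end{proof}

The next lemma is the resampling step.

\begin{lem}\label{lem:force}
There is $p>0$, independent of $y$ and $z$, such that
\[
\P(\text{every $t^+$-optimal path from $0$ to $y$ is flexible at $z$})\ge p\,\P(z\text{ is attractive}).
\]
\end{lem}

\begin{proof}
Condition on the weights of the edges that are not in $B$, and assume that $z$ is attractive.

\smallskip
\emph{Step 1: the shortcut.} Let $\Gamma^\circ$ be the first $t^\circ$-optimal path from $0$ to $y$ in a fixed enumeration of all paths. It meets $B$; let $a,b$ be its first and last vertices there. By \eqref{eq:straight}, $\overline{\Gamma^\circ}$ is also $t^\circ$-optimal, so $|a-b|>3K\ge4$.

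If $a-b$ has at least two non-zero coordinates, put $b'=b$. Otherwise $a$ and $b$ differ in a single coordinate $i$, and $b_i-z_i=z_i-a_i\ne0$. In that case let $b'$ be obtained from $b$ by an inward move in coordinate $i$ followed by an outward move in another coordinate. In both cases $b'\in\partial B$ is joined to $b$ by at most two edges in $B$, we have $|a-b'|=|a-b|$, and $a-b'$ has at least two non-zero coordinates.

Let $\pi=(\pi_0,\dots,\pi_{2r})$ be a chord from $a$ to $b'$ that turns at $\pi_r$, chosen by a fixed rule. Let $Q$ be the unit square with vertices $\pi_{r-1},\pi_r,\pi_{r+1}$ and $w=\pi_{r-1}+\pi_{r+1}-\pi_r$. It lies in $B$, since $|w-z|\le n-r+2\le n$. Let $\mathcal E$ be the event that
\begin{itemize}
\item the four edges of $Q$ have weight $\alpha$;
\item the other edges of $\pi$ have weight at most $\min\{\alpha,m+1/n\}$;
\item all remaining edges in $B$ have weight in $[h,h+1]$.
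\end{itemize}
Each of the three requirements has positive probability for a single edge, and $\pi$ is determined by the weights on which we conditioned. So $\mathcal E$ has conditional probability at least some $p=p(d,F,n)>0$. Assume that $\mathcal E$ occurs, and let $\Gamma$ be any $t^+$-optimal path from $0$ to $y$. We show that $\Gamma$ is flexible at $z$.

\smallskip
\emph{Step 2: $\Gamma$ has at most $K$ edges in $B$ off $\pi$.} Follow $\Gamma^\circ$ to $a$, then $\pi$ to $b'$, then at most two edges in $B$ to $b$, then $\Gamma^\circ$ to $y$. Since $2r=|a-b|\le2n$, the part from $a$ to $b$ takes time at most
\[
2r(m+1/n)+2\alpha+2(h+1)\le m|a-b|+A-1 .
\]
Erase loops, and use \eqref{eq:local} and the second inequality in \eqref{eq:straight} for $\Gamma^\circ$. This gives $t^+(0,y)\le t^\circ(0,y)+A$. Consequently
\begin{equation}\label{eq:budget}
t^\circ(0,y)+A\ \ge\ t^+(\Gamma)\ \ge\ t^\circ(\Gamma)+\sum_{e\in\Gamma\cap B}(\tau_e-m).
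\end{equation}
As $t^\circ(\Gamma)\ge t^\circ(0,y)$, the sum is at most $A$. Every edge in $B$ off $\pi$, except for two edges of $Q$, would contribute at least $h-m$ to it. This proves the claim.

\smallskip
\emph{Step 3: $\Gamma$ joins the two halves of $\pi$ inside $B$.} Say that an edge has \emph{depth} $s$ if its endpoints are at distances $n-s+1$ and $n-s$ from $z$. By \eqref{eq:chord}, $\pi$ has exactly two edges of each depth $s\in\{1,\dots,r\}$, one in each half, and no other edges.

By \eqref{eq:budget} and attractiveness, $\Gamma$ has more than $3K$ edges in $B$. By Step~2, more than $2K$ of them are on $\pi$, so one has depth at least $K+1$. Consider the maximal subpath of $\Gamma$ in $B$ that contains this edge. It starts and ends on $\partial B$, so it has at least two edges of each of the depths $1,\dots,K+1$. By Step~2, at one of these depths all its edges are on $\pi$, so it contains both edges of $\pi$ of that depth. Hence $\Gamma$ has a subpath $\sigma$ in $B$ from $\pi_i$ to $\pi_j$, for some $i<r<j$.

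\smallskip
\emph{Step 4: conclusion.} For each $s$ with $i\le s<j$, the path $\sigma$ contains an edge $e_s$ whose endpoints are at distances $s$ and $s+1$ from $a$. These edges are distinct. By \eqref{eq:chord}, either $e_s=\{\pi_s,\pi_{s+1}\}$ or $e_s\notin\pi$. On $\mathcal E$, the edges of $\pi$ have weight at most $\alpha$, and the other edges in $B$ have weight at least $\alpha$. In both cases, then, $e_s$ weighs at least as much as $\{\pi_s,\pi_{s+1}\}$. Therefore
\[
\sharp\pi[\pi_i,\pi_j]\le\sharp\sigma\qquad\text{and}\qquad t(\pi[\pi_i,\pi_j])\le t(\sigma).
\]
Replacing $\pi_r$ by $w$ in $\pi[\pi_i,\pi_j]$ gives a second path in $B$ with the same endpoints, number of edges and passage time. At least one of these two paths differs from $\sigma$, so $\Gamma$ is flexible at $z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
If $\Gamma$ is $t^+$-optimal from $0$ to $y$, then $t^+(0,y)-t(0,y)\ge\beta k(\Gamma)$. We sum Lemma~\ref{lem:force} over all $z$ with $0,y\notin B(z,n)$, a restriction that excludes at most $2\,\sharp B(0,n)$ vertices. Together with Lemmas~\ref{lem:black} and~\ref{lem:attr}, this gives, for $|y|\ge n$,
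\[
\E[t^+(0,y)-t(0,y)]\ \ge\ \beta p\,\E\bigl[\sharp\{z:z\text{ is attractive}\}\bigr]
\ \ge\ \frac{\beta p}{2}\Bigl(\Bigl\lfloor\frac{|y|}{n}\Bigr\rfloor-2\,\sharp B(0,n)\Bigr).
\]
So the lemma holds with $c_0=\beta p/(4n)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} M.~Aizenman and D.~J. Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108 (1987), 489--526.

\bibitem{ADH} A.~Auffinger, M.~Damron and J.~Hanson. \emph{50 Years of First-Passage Percolation}. University Lecture Series 68, Amer. Math. Soc., 2017.

\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities for the time constant in first-passage percolation. \emph{Ann. Appl. Probab.} 3 (1993), 56--80.

\bibitem{CD} J.~T. Cox and R.~Durrett. Some limit theorems for percolation processes with necessary and sufficient conditions. \emph{Ann. Probab.} 9 (1981), 583--603.

\bibitem{DKNPS} H.~Duminil-Copin, H.~Kesten, F.~Nazarov, Y.~Peres and V.~Sidoravicius. On the number of maximal paths in directed last-passage percolation. \emph{Ann. Probab.} 48 (2020), 2176--2188.

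\bibitem{DT} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} 343 (2016), 725--745.

\bibitem{HW} J.~M. Hammersley and D.~J.~A. Welsh. First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory. In \emph{Bernoulli, Bayes, Laplace Anniversary Volume}, Springer, 1965, 61--110.

\bibitem{J1} A.~Jacquet. Geodesics in first-passage percolation cross any pattern. arXiv:2204.02021.

\bibitem{J2} A.~Jacquet. Geodesics cross any pattern in first-passage percolation without any moment assumption and with possibly infinite passage times. arXiv:2310.04091.

\bibitem{Kin} J.~F.~C. Kingman. The ergodic theory of subadditive stochastic processes. \emph{J. Roy. Statist. Soc. Ser. B} 30 (1968), 499--510.

\bibitem{Men} M.~V. Menshikov. Coincidence of critical points in percolation problems. \emph{Soviet Math. Dokl.} 33 (1986), 856--859.

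\bibitem{Nak} S.~Nakajima. On properties of optimal paths in first-passage percolation. arXiv:1709.03647.
\end{thebibliography}

\end{document}
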